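\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Small ball probabilities for the KPZ fixed point]{Small ball probabilities and Chung's law for the KPZ fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the KPZ fixed point $h(t,x)$, $t\ge0$, $x\in\R$. For flat and for Brownian initial data we prove that $|h|\le\eps$ throughout $[0,T]\times[0,J]$ with probability $\exp(-(\lambda+o(1))TJ\eps^{-5})$ as $\eps\to0$, where $\lambda$ is a positive and finite constant. For the temporal process $h(\cdot,0)$, with flat, Brownian or narrow wedge data, we show that the logarithm of the small ball probability is of exact order $-T\eps^{-3}$. We also prove Chung-type laws of the iterated logarithm at zero and at infinity.
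\end{abstract}
\maketitle

\section{Introduction}

This article concerns small ball probabilities for the KPZ fixed point
\begin{equation}\label{eq:h}
h(t,y)=\sup_{x\in\R}\{f(x)+\cL(x,0;y,t)\},\qquad h(0,\cdot)=f .
\end{equation}
Here $\cL$ is the directed landscape of Dauvergne, Ortmann and Vir\'ag \cite{DOV}, and $f$ is an initial profile independent of $\cL$. The Markov process $h$ is the conjectured universal scaling limit of one-dimensional random growth. It was constructed by Matetski, Quastel and Remenik \cite{MQR}, and the representation \eqref{eq:h} is proved in \cite{NQR}. Theorem \ref{th:order} below gives matching bounds on the probability that $h$ remains near zero for a given time, either at one site or on an interval. Theorem \ref{th:const} shows that the space-time small ball constant exists, and Theorem \ref{th:chung} gives the corresponding almost sure laws.

The study of small ball probabilities goes back to Chung \cite{Chu}, who used them to find how slowly the running maximum of a random walk can grow. For a given process one first asks for the order of the logarithm of the probability, and then whether the normalized logarithm converges. Much is known for Gaussian processes, see the survey \cite{LS}. For fractional Brownian motion, for instance, Li and Linde \cite{LL} obtained the limit by subadditivity.

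For nonlinear stochastic heat equations, Athreya, Joseph and Mueller \cite{AJM} proved space-time bounds with exponent $6$, and Khoshnevisan, Kim and Mueller \cite{KKM} found the constant at a single site over short times. Hu and Lee \cite{HL} proved Chung's law for the open KPZ equation. They pose as open problems the optimal small ball bounds for that equation, and the existence of a space-time constant for the stochastic heat equation. All of these works compare the solution on small scales with a Gaussian field.

For the KPZ fixed point a Gaussian comparison is available at a fixed time, where the profile is locally Brownian \cite{SV,TS}. It is not available in the time direction. The process is self-similar and non-Gaussian, and $\cL$ is a black noise \cite{HP}, so there is no driving white noise to which Girsanov's theorem could be applied. The closest earlier results are the limsup laws of the iterated logarithm of Das, Ghosal and Lin \cite{DGL}, and the small ball exponent $3/2$ for the position of a last passage geodesic, due to Basu and Bhatia \cite{BB}. To our knowledge, neither the order of the small ball probability nor Chung's law was known for the height $h$ when time varies.

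\subsection{Main results}
Initial profiles are upper semicontinuous functions $\R\to[-\infty,\infty)$. The \emph{flat} profile is $f\equiv0$. The \emph{narrow wedge} is $0$ at the origin and $-\infty$ elsewhere. The \emph{Brownian} profile is a two-sided Brownian motion of variance $2$ with $f(0)=0$. For $T>0$ and $J\ge0$ put
\[
\|h\|_{T,J}=\sup\{|h(t,x)|:\ 0\le t\le T,\ 0\le x\le J\}.
\]
The case $J=0$ is that of the temporal process.

\begin{thm}\label{th:order}
There are universal constants $c,C>0$ with the following property. Let $\eps>0$, $T\ge\eps^3$ and $J\ge0$. Suppose that $f$ is Brownian, or that $f$ is deterministic with
\begin{equation}\label{eq:hyp}
f\ge-\frac\eps8\ \text{ on }[0,J],\qquad f(x)\le\frac\eps8+\frac{\dist(x,[0,J])^2}{200\,T}\ \text{ for }x\in\R .
\end{equation}
Then
\[
\exp\Big(-C\Big(\frac T{\eps^3}+\frac{TJ}{\eps^5}\Big)\Big)\le P(\|h\|_{T,J}\le\eps)\le\exp\Big(-c\Big(\frac T{\eps^3}+\frac{TJ}{\eps^5}\Big)\Big).
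\]
\end{thm}

Condition \eqref{eq:hyp} holds for the flat profile, and for the narrow wedge when $J=0$.

\begin{thm}\label{th:const}
There is a constant $\lambda\in(0,\infty)$ such that, for flat and for Brownian data and for all $T,J>0$,
\[
\lim_{\eps\to0}\eps^5\log P(\|h\|_{T,J}\le\eps)=-\lambda TJ .
\]
\end{thm}

\begin{thm}\label{th:chung}
The following statements hold both as $t\to0$ and as $t\to\infty$.
\begin{enumerate}
\item[(a)] For flat data and $J>0$, almost surely
\[
\liminf\ t^{-1/3}(\log|\log t|)^{1/5}\,\|h\|_{t,Jt^{2/3}}=(\lambda J)^{1/5}.
\]
\item[(b)] For flat or narrow wedge data,
\[
\liminf\ t^{-1/3}(\log|\log t|)^{1/3}\sup_{s\le t}|h(s,0)|
\]
is almost surely equal to a constant in $(0,\infty)$.
\end{enumerate}
\end{thm}

\begin{rem}
We do not compute $\lambda$, and for $J=0$ we obtain the order but not a limit. In particular we do not show that the four constants in Theorem \ref{th:chung}(b) coincide.
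\end{rem}

The lower bounds are the difficult part. Keeping $h$ above $-\eps$ is an increasing event, keeping it below $\eps$ is a decreasing one, and both depend on the whole landscape. As in \cite{AJM}, we use short time steps and return the profile to a narrower band at the end of each. Within a step we ask the landscape to be large where the profile is too low and small where it is too high. The Lov\'asz local lemma shows that these demands can be met together, without large overshoots, at a cost linear in the length. Paths coming from far away are stopped by a barrier event, a device of \cite{BSS,BB}.

For Theorem \ref{th:const}, we show that the small ball event forces most blocks of a suitable size to be self-contained and to start from a profile that is cheap to reproduce. We then repeat the most likely such block, steering the profile back to its starting shape between repetitions.

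Section \ref{sec:red} derives Theorem \ref{th:chung} from the other two theorems and states the key Proposition \ref{prop:key}. Section \ref{sec:pre} develops the barrier and steering estimates. Section \ref{sec:proof} proves the proposition, and then Theorems \ref{th:order} and \ref{th:const}.

\emph{Constants.} The letters $c$ and $C$ stand for positive constants that need not be the same at each occurrence. They are universal, except that they may depend on $J$ and $\nu$ in Section \ref{sec:chung} and on $r$ in Section \ref{sec:b}.

\section{Reductions and the key proposition}\label{sec:red}

The standard properties of $\cL$ used in this section are listed in Section \ref{sec:land}.

\subsection{Proof of Theorem \ref{th:chung}}\label{sec:chung}
Assume Theorems \ref{th:order} and \ref{th:const}, and consider (a). Let $\beta(t)=t^{1/3}(\log|\log t|)^{-1/5}$. By scaling, for $u>0$,
\[
P\big(\|h\|_{t,Jt^{2/3}}\le u\beta(t)\big)=|\log t|^{-\lambda J/u^5+o(1)}.
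\]
If $u^5<\lambda J$, this is summable along geometric sequences. The Borel--Cantelli lemma and monotonicity in $t$ show that the liminf is at least $(\lambda J)^{1/5}$.

For the reverse inequality we restart the process, as in the landscape replacement of \cite{DGL}. Let $\nu>0$ and $u^5>(1+\nu)\lambda J$. Put $t_k=\exp(\pm k^{1+\nu})$, and let $s_k$ be the next smaller term of this sequence. Let $h_k$ be the KPZ fixed point started from $f$ at time $s_k$, extended by $0$ to earlier times. The events $\{\|h_k\|_{t_k,Jt_k^{2/3}}\le u\beta(t_k)\}$ are independent and their probabilities are not summable. Hence infinitely many of them occur. We claim that
\begin{equation}\label{eq:restart}
E\|h-h_k\|_{t_k,Jt_k^{2/3}}\le Ct_k^{1/3}(s_k/t_k)^{1/4}.
\end{equation}
Since $s_k/t_k\le e^{-ck^\nu}$, the claim shows that the difference is almost surely $o(\beta(t_k))$, and (a) follows.

To prove \eqref{eq:restart}, rescale so that $t_k=1$ and $s_k=d$. By \eqref{eq:shape},
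\[
|h(t,x)|\le C(1+\Xi)^2d^{1/4}(1+|x|),\qquad t\le d .
\]
For $d<t\le1$ and $y\in[0,J]$, write $h(t,y)$ and $h_k(t,y)$ as suprema over positions $x$ at time $d$. By \eqref{eq:shape} again, both suprema can be restricted to $|x|\le C(1+\Xi)^2$. So they differ by at most $C(1+\Xi)^4d^{1/4}$, which gives \eqref{eq:restart}.

The bound \eqref{eq:restart} also holds for the narrow wedge with $J=0$. Times $t\le4d$ are covered by \eqref{eq:shape}. For dyadic $v\in[2d,1]$, scaling and H\"older continuity give
\[
E\sup_{v\le t\le2v}|\cL(0,0;0,t)-\cL(0,d;0,t)|\le Cv^{1/3}(d/v)^{1/4},
\]
and we sum over $v$. The argument for (a), with Theorem \ref{th:order} in place of Theorem \ref{th:const}, now shows that the liminf in (b) is positive and finite.

This liminf is a scale invariant function of the landscape at positive times. An event depending only on times in $[1/q,q]$ is independent of its images under large dilations, so scaling acts ergodically. The liminf is therefore constant. \qed

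\subsection{Reduction to $\eps=1$ and to deterministic data}\label{sec:det}
The process $\eps^{-1}h(\eps^3t,\eps^2x)$ is a KPZ fixed point started from $\eps^{-1}f(\eps^2x)$. This scaling preserves the three special profiles in law, and it preserves the form of \eqref{eq:hyp}. So we may take $\eps=1$ and $T\ge1$. For a general closed interval $I$ the hypothesis reads
\begin{equation}\label{eq:hyp1}
f\ge-\tfrac18\ \text{ on }I,\qquad f(x)\le\tfrac18+\dist(x,I)^2/(200T)\ \text{ for }x\in\R .
\end{equation}

If $0\in I$, the Brownian profile satisfies \eqref{eq:hyp1} with probability at least $e^{-C(|I|+T)}$. Indeed, $|f|\le1/16$ on $I$ with probability at least $e^{-C(|I|+1)}$. Independently, with probability at least $c/T$ on each side, the increment of $f$ at distance $u$ from $I$ is at most
\[
\frac1{16}-\frac1{800}+\frac u{200T}\le\frac1{16}+\frac{u^2}{200T}\qquad\text{for all }u\ge0 .
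\]

\subsection{Key proposition}
For flat or Brownian data write $p_r(T,J)=P(\|h\|_{T,J}\le r)$. Define $\lambda$ to be the smaller of the two values of
\begin{equation}\label{eq:lambda}
\liminf_{T,J\to\infty}\frac{-\log p_1(T,J)}{TJ}.
\end{equation}

\begin{prop}\label{prop:key}
\leavevmode
\begin{enumerate}
\item[(a)] Let $T\ge1$ and $J\ge0$. For every $f$ we have $P(\|h\|_{T,J}\le1)\le e^{-cT(1+J)}$. If $f$ satisfies \eqref{eq:hyp1} with $I=[0,J]$, then $P(\|h\|_{T,J}\le1)\ge e^{-CT(1+J)}$.
\item[(b)] For flat and for Brownian data, and every $r>1$,
\[
\limsup_{J\to\infty,\ T\ge J}\frac{-\log p_r(T,J)}{TJ}\le\lambda .
\]
\end{enumerate}
\end{prop}

\section{Preliminaries}\label{sec:pre}

\subsection{Landscape estimates}\label{sec:land}
We use the following facts from \cite{DOV}. The landscape is continuous on $\{(x,s;y,t):s<t\}$, it is independent over disjoint time intervals, and
\[
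\cL(x,s;y,t)=\max_z\{\cL(x,s;z,u)+\cL(z,u;y,t)\},\qquad s<u<t .
\]
Its law is invariant under space-time translations and under $\cL\mapsto q^{-1}\cL(q^2x,q^3s;q^2y,q^3t)$. Each value is an affine image of a Tracy--Widom variable, so its law has support $\R$. On compact sets $\cL$ is $\frac14$-H\"older with an integrable constant \cite[Proposition 1.6]{DOV}. By \cite[Corollary 10.7]{DOV}, there is a random variable $\Xi$ with $P(\Xi>m)\le Ce^{-cm^{3/2}}$ such that
\begin{equation}\label{eq:shape}
\Big|\cL(x,s;y,t)+\frac{(x-y)^2}{t-s}\Big|\le\Xi\,(t-s)^{1/4}\log^2(2+|x|+|y|),\qquad 0\le s<t\le1 .
\end{equation}
Scaling gives a similar bound on any bounded time interval.

The length $|\pi|$ of a continuous path is the infimum of $\sum_i\cL(\pi(t_{i-1}),t_{i-1};\pi(t_i),t_i)$ over partitions of its time interval. Length is additive under concatenation. Almost surely, every two points at different times are joined by a geodesic, that is, a path whose length is the value of $\cL$ \cite[Lemma 13.2]{DOV}. For $s<t$ we have
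\begin{equation}\label{eq:markov}
h(t,y)=\sup_x\{h(s,x)+\cL(x,s;y,t)\}.
\end{equation}
We call the expression in braces the \emph{contribution} of a geodesic from $(x,s)$ to $(y,t)$. It is at most the value of $h$ at any point of the geodesic plus the length of the remaining part.

For an open interval $V$, let $\cL^V(x,s;y,t)\le\cL(x,s;y,t)$ be the supremum of the lengths of paths from $(x,s)$ to $(y,t)$ that stay in $V$. Let $V$ be bounded and let $\Theta$ be a compact time interval. We call the box $V\times\Theta$ \emph{$K$-regular} if, for all $s<t$ in $\Theta$,
\begin{align}
\cL^V(x,s;y,t)&\le K-\frac{(x-y)^2}{t-s}&&\text{for }x,y\in V,\label{eq:R+}\\
\cL^V(x,s;y,t)&\ge-K-\frac{(x-y)^2}{t-s}&&\text{for $x,y$ in the closed middle half of }V.\label{eq:R-}
\end{align}

\begin{lem}\label{lem:reg}
Let $K|\Theta|\le|V|^2/16$. Outside an event of probability at most
\[
C\exp\Big(-\frac{cK^{3/2}|\Theta|^{-1/2}}{\log^3(2+|V||\Theta|^{-2/3})}\Big),
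\]
the box $V\times\Theta$ is $K$-regular, and $\cL^V=\cL$ for the endpoints in \eqref{eq:R-}.
\end{lem}

\begin{proof}
By \eqref{eq:shape} and scaling, outside such an event $|\cL+(x-y)^2/(t-s)|\le K$ for all endpoints in $\overline V\times\Theta$. Suppose that a geodesic with endpoints at distance at least $d=|V|/4$ from $V^c$ reaches $\partial V$. Splitting it there gives
\[
-K-\frac{(x-y)^2}{t-s}\le2K-\frac{(|x-y|+2d)^2}{t-s}.
\]
Hence $4d^2\le3K|\Theta|$, which is false.
\end{proof}

The same computation shows that, almost surely, geodesics of short enough duration with endpoints in a given compact subset of $V\times\R$ stay in $V$.

\subsection{Correlation inequalities}
We obtain independence and monotonicity from a lattice model. Couplings of this type are used for independence in \cite{Dau,DDV,HP}. By \cite[Theorems 1.7 and 1.8]{DV}, one can couple $\cL$ with a sequence of rescaled exponential last passage percolations so that the following holds almost surely. The passage times converge to $\cL$ uniformly on compact sets. Lattice geodesics with converging endpoints are precompact in the Hausdorff topology, and their limit points are geodesics of $\cL$. We regard the i.i.d.\ weights of the $n$th model as placed at the rescaled lattice sites.

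Let $\Omega\subset\R^2$. Call $A$ an \emph{$\Omega$-event} if $P(A\triangle A_n)\to0$ for some events $A_n$ depending only on the weights of the $n$th model in $\Omega$. Call it an \emph{increasing} or \emph{decreasing} $\Omega$-event if the $A_n$ can in addition be chosen increasing or decreasing. Each class is closed under countable unions and intersections. Events belonging to disjoint regions are independent. By Harris' inequality, two increasing or two decreasing events are positively correlated. More generally,
\begin{equation}\label{eq:harris}
P(A\cap G\cap B)\ge P(A\cap G)P(B)
\end{equation}
if $A$ is any $\Omega$-event, $G$ is decreasing and $B$ is a decreasing $\Omega^c$-event. To see this, condition on the weights in $\Omega$, apply Harris' inequality and let $n\to\infty$. The same holds with both $G$ and $B$ increasing.

\begin{lem}\label{lem:local}
Let $V$ be an open interval. Then $\cL^V$ is finite and continuous for $x,y\in V$ and $s<t$. For every $m\in\R$, the event $\{\cL^V(x,s;y,t)>m\}$ is an increasing $V\times(s,t]$-event.
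\end{lem}

\begin{proof}
Fix $(x,s;y,t)$. Chaining short geodesics shows that $\cL^V$ is bounded below near this point. By \eqref{eq:shape}, if $u$ is small, a path with nearby endpoints and length bounded below is close to $x$ at time $s+u$ and close to $y$ at time $t-u$. Thus, for $(x',s';y',t')$ near $(x,s;y,t)$,
\[
\cL^V(x',s';y',t')=\sup_{z,z'}\{\cL(x',s';z,s+u)+\cL^V(z,s+u;z',t-u)+\cL(z',t-u;y',t')\},
\]
where $z,z'$ range over small compact neighborhoods of $x,y$. Continuity follows from that of $\cL$.

Let $Q\subset V$ be a compact interval containing $x$ and $y$, and let $t_i=s+i(t-s)/k$. Let $Y_{Q,k}$ be the maximum of $\sum_{i\le k}\cL(z_{i-1},t_{i-1};z_i,t_i)$ over $z_i\in Q$ with $z_0=x$ and $z_k=y$. It dominates the length of every path in $Q$ between the given endpoints. For large $k$ it is at most $\cL^V(x,s;y,t)$, since short geodesics stay in $V$. So $Y_{Q,k}$ approximates $\cL^V(x,s;y,t)$ in probability when $k\to\infty$ and then $Q\uparrow V$.

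Form the same maximum from lattice passage times restricted to $V$, rounding the endpoints to sites in $V\times(s,t]$. This is an increasing function of the weights in that region. By planarity, the unrestricted lattice geodesics from $Q\times\{t_{i-1}\}$ to $Q\times\{t_i\}$ lie between the two that join corresponding endpoints of $Q$. By convergence of geodesics, the restriction therefore has no effect, with probability tending to one as $n\to\infty$ and then $k\to\infty$. A diagonal argument exhibits $\cL^V(x,s;y,t)$ as a limit in probability of increasing functions of the weights in $V\times(s,t]$. This proves the claim when $m$ is not an atom of its law, and a countable union gives every $m$.
\end{proof}

We note a consequence. For every compact set $Q$ of pairs of endpoints and every $m\in\R$,
\begin{equation}\label{eq:pos}
P(\cL\le m\text{ on }Q)>0,\qquad P(\cL\ge m\text{ on }Q)>0 .
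\end{equation}
By continuity this is true for a small neighborhood of each point of $Q$, and Harris' inequality applies to a finite subcover.

For the rest of this section fix $a,b$ with $b-a\ge2$, and put
\[
V=(a,b),\qquad W=[a-2,b+2].
\]
An event is \emph{admissible} for $(s,t]$ if it is the intersection of a $V\times(s,t]$-event and a decreasing $\R\times(s,t]$-event. The \emph{cost} of an event is minus the logarithm of its probability.

\begin{lem}\label{lem:seq}
Let $0=t_0<\dots<t_k$. For each $i$, let $E_i$ be selected from a finite list of events that are admissible for $(t_{i-1},t_i]$ and have cost at most $c_i$. The selection may depend on the landscape during $[0,t_{i-1}]$. If $B$ is a decreasing $V^c\times(0,t_k]$-event, then
\[
P(B\cap E_1\cap\dots\cap E_k)\ge P(B)\,e^{-(c_1+\dots+c_k)} .
\]
\end{lem}

\begin{proof}
Replace all the events, including those on which each selection is made, by their lattice approximations. Let $\mathcal F_i$ be generated by the weights up to time $t_i$, and let $Z_i=P(B\mid\mathcal F_i)$. Then $Z_i$ is a decreasing function of the weights outside $V$. Condition on $\mathcal F_{i-1}$ and on the weights in $V\times(t_{i-1},t_i]$. Both $1_{E_i}$ and $Z_i$ are decreasing in the remaining weights, and the conditional mean of $Z_i$ is $Z_{i-1}$. Harris' inequality gives
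\[
E[1_{E_i}Z_i\mid\mathcal F_{i-1}]\ge(e^{-c_i}-o(1))Z_{i-1}.
\]
Iterate, and let $n\to\infty$.
\end{proof}

\subsection{Barrier estimates}

\begin{lem}\label{lem:bar}
Let $T\ge1$, and let $f$ satisfy \eqref{eq:hyp1} with $I=[a+1,b-1]$. There is a decreasing $V^c\times(0,T]$-event $B$ of cost at most $CT$ on which the following holds. If $t\le T$ and $h\le3$ on $W$ during $(0,t]$, then
\begin{equation}\label{eq:bdry}
h\le\tfrac14\ \text{ on }\partial W\text{ during }(0,t],\qquad h\le-1\ \text{ on }\partial W\text{ during }[1,t].
\end{equation}
\end{lem}

\begin{proof}
We treat the left end. The right end is similar, and we intersect the two events. Translate so that $a=2$, and let $O=(-\infty,2)$. Put $\beta(t)=1/50$ for $t<1$ and $\beta(t)=-2$ for $t\ge1$. We require that, for all $0\le s<t\le T$ and $x\in O$,
\begin{equation}\label{eq:B}
\cL^O(1,s;0,t)\le-4,\qquad\cL^O(x,0;0,t)+\frac{x^2}{2t}\le\beta(t).
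\end{equation}
For $x\le1$, \eqref{eq:hyp1} gives
\[
f(x)\le\frac18+\frac{18+2x^2}{200T}\le0.215+\frac{x^2}{2t}.
\]
So a geodesic from time $0$ to $(0,t)$ that stays in $(-\infty,1]$ contributes at most $0.215+\beta(t)$. Any other geodesic has a last visit to $1$, at a positive time, and contributes at most $3-4$. This proves \eqref{eq:bdry}.

To bound the cost we may replace $\cL^O$ by $\cL$. We split \eqref{eq:B} into at most $CT$ decreasing events, each of probability at least $c$, and apply Harris' inequality.

Consider the first condition for $s\in[i,i+1]$ and $t-s\le2$. By \eqref{eq:shape} it holds with high probability for all very short durations, and \eqref{eq:pos} covers the others. Next let $k\ge1$, $s\in2^k[i,i+1]$ and $t-s\in[2^k,2^{k+1}]$. After scaling and translation, the condition follows from $\cL(x,s;0,t)\le-4$ for $x,s\in[0,1]$ and $t-s\in[1,2]$. This has positive probability by \eqref{eq:pos}. At most $CT$ pairs $(i,k)$ are needed.

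For the second condition let $Y(t)=\sup_x\{\cL(x,0;0,t)+x^2/(2t)\}$. This process is self-similar of index $1/3$, and $\limsup_{t\to0}Y(t)\le0$ by \eqref{eq:shape}. On a compact interval of positive times, $Y\le-2$ has positive probability: use \eqref{eq:shape} for large $|x|$ and \eqref{eq:pos} for the rest. Hence the condition has probability at least $c$ on $(0,1)$ and on each $[2^k,2^{k+1}]$, $k\ge0$.
\end{proof}

\begin{rem}\label{rem:boot}
In our applications we show that \eqref{eq:bdry} up to time $t$ implies $h\le2$ on $W$ up to time $t$. By \eqref{eq:shape} and \eqref{eq:hyp1}, $h$ is continuous at times in $(0,T]$, and $h\le3$ on $W$ at small times. So on $B$ the maximum of $h$ on $W$ never reaches $3$, and \eqref{eq:bdry} holds up to time $T$. We may therefore assume \eqref{eq:bdry}, provided that conclusions at time $t$ use it only up to time $t$. This is true of all the estimates below.
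\end{rem}

\subsection{Steering estimates}
We first work at unit scale. Let $\ell$ be large and $\gamma=\sqrt\ell$. Let $C_j=[j\ell,(j+1)\ell]$, and let $V_j$ and $V_j'$ be the open intervals concentric with the cell $C_j$, of lengths $5\ell$ and $28\ell$. Take finite sets $\cI\subset\cW\subset\Z$, and sets $U\subset\cI$, $D\subset\cW$ with $\dist(U,D)\ge5$. Put $K_j=\ell^2/10$ if $\dist(j,U\cup D)\le20$, and $K_j=\ell^{1/4}$ otherwise. Let $E(U,D)$ be the event that
\begin{enumerate}
\item[(i)] for $j\in U$, $\cL^{V_j}(y,0;y,1)\ge\gamma$ for all $y\in C_j$;
\item[(ii)] for $j\in D$, $\cL^{V_j}(x,0;y,1)\le-\gamma$ for all $x,y\in V_j$;
\item[(iii)] for $j\in\cW$, the box $V_j'\times[0,1]$ satisfies \eqref{eq:R+} with $K=K_j$, and also \eqref{eq:R-} if $j\in\cI$.
\end{enumerate}

\begin{lem}\label{lem:cost}
There is a universal $\ell_0\ge12^4$ such that, for $\ell\ge\ell_0$, the cost of $E(U,D)$ is at most
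\[
\ell^{5/2}(|U|+|D|)+4|\cW|e^{-\ell^{1/3}}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:shape}, \eqref{eq:pos} and Harris' inequality, the two events
\[
\{\cL(y,0;y,1)\ge1\text{ for }y\in[0,1]\},\qquad\{\cL(x,0;y,1)\le-1\text{ for }x\in\R,\ y\in[0,1]\}
\]
have positive probability. Let $n=\lceil\gamma^{3/2}\rceil$. Rescale these events to duration $1/n$, width $n^{-2/3}$ and height $n^{-1/3}$, and cover $V_j\times[0,1]$ by $C\ell n^{5/3}\le C\ell^{9/4}$ copies. Summing over the $n$ time intervals, the copies of the second event imply (ii). The copies of the first imply (i) with $\cL$ in place of $\cL^{V_j}$. By Lemma \ref{lem:reg} with $K=\ell^2/10$, this replacement matters with probability at most $\exp(-\ell^{11/4})$. Harris' inequality now shows that each single event in (i) or (ii) has probability at least $p=\exp(-\ell^{5/2})$.

Let $M$ be the intersection of the events in (i) and (ii). The two types belong to disjoint regions, so $P(M)\ge p^{|U|+|D|}$. Let $F_j$ be the event that (iii) fails at $j$, and let $G$ be any intersection of events $F_i^c$ with $|i-j|>40$. We claim that
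\begin{equation}\label{eq:lll}
P(F_j\mid G\cap M)\le\theta:=e^{-\ell^{1/3}}.
\end{equation}
Let $M'$ be the intersection of the events in (i) and (ii) with index at distance more than $20$ from $j$. Let $k\le41$ be the number of the others. Since $F_j$ is independent of $G\cap M'$,
\[
P(F_j\cap G\cap M)\le P(F_j)P(G\cap M').
\]
Now add the $k$ remaining events to $G\cap M'$ one at a time. The region of each is disjoint from the region of $G$ and from those of the events of the opposite type. Thus \eqref{eq:harris} gives $P(G\cap M)\ge p^kP(G\cap M')$. By Lemma \ref{lem:reg}, $P(F_j)\le\theta$ if $k=0$, and $P(F_j)\le\exp(-\ell^{11/4})\le\theta p^{41}$ if $k>0$. This proves \eqref{eq:lll}.

The lopsided local lemma \cite{ES} states the following. Let events $F_j$ be indexed by a finite graph of degree at most $d$. Suppose that each has probability at most $z(1-z)^d$, given the non-occurrence of any set of other events not adjacent to it. Then none occurs with probability at least $\prod_j(1-z)$. Apply this under $P(\cdot\mid M)$, with $d=80$ and $z=2\theta$.
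\end{proof}

We now rescale. Fix a closed interval $I\subset[a+1,b-1]$, possibly a point, and parameters
\begin{equation}\label{eq:par}
0<\eta\le\tfrac14,\qquad\ell\ge\ell_0,\qquad0<\rho\le\eta/(100\ell^2).
\end{equation}
Call a function on $W$ \emph{gentle} if it is $(10\rho\ell)^{-1}$-Lipschitz. Say that a profile is \emph{within $e$ of $g$} if it is at most $g+e$ on $W$ and at least $g-e$ on $I$.

Let $g$ be gentle. A \emph{step toward $g$} at time $s$ is defined as follows. Use the cells $\rho^2C_j$, and let $\cW$ and $\cI$ index those that meet $W$ and $I$. Put $j\in\cW$ in $D$ if $h(s,\cdot)>g+\eta$ at some point of $W$ within one cell length of the $j$th cell. Put $j\in\cI$ in $U$ if $h(s,\cdot)<g-\eta$ at all points of $W$ within five cell lengths of it. Then $\dist(U,D)\ge5$. We require $E(U,D)$ to hold for the landscape
\[
\rho^{-1}\cL(\rho^2x,\,s+\rho^3u;\,\rho^2y,\,s+\rho^3v).
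\]
The increasing conditions in this event involve only points within $15\rho^2\ell<1$ of $I$. So the event is admissible for $(s,s+\rho^3]$.

\begin{lem}\label{lem:step}
Suppose that the event of the step occurs, and that $h\le\min_Wg+\eta$ on $\partial W$ during the step. Let $s'=s+\rho^3$.
\begin{enumerate}
\item[(a)] Let $\phi\ge g+2\eta$ be gentle, with $h(s,\cdot)\le\phi$ on $W$. Then $h\le\phi+\eta$ on $W$ during the step, and $h(s',\cdot)\le\phi-\rho\gamma/2$ on $W$.
\item[(b)] On $I$ we have $h\ge h(s,\cdot)-\eta$ during the step, and
\[
h(s',\cdot)\ge\min\{h(s,\cdot),\,g-2\eta\}+\rho\gamma/2 .
\]
\item[(c)] Suppose also that $h\le\min_Wg$ on $\partial W$ during the step, that $h(s,\cdot)\le g+H$ on $W$ with $H\ge3$, and that $h(s,\cdot)$ is within $e\in[\eta/2,\eta]$ of $g$ outside a set $X$. Then the cells of $U\cup D$ are within one cell length of $X$. Moreover $h(s',\cdot)$ is within $e+2\rho\ell^{1/4}$ of $g$ outside the $3H\rho$-neighborhood of $X$.
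\end{enumerate}
\end{lem}

\begin{proof}
Pass to unit scale, with $s=0$. Then $\eta$, $e$ and $H$ are divided by $\rho$, and we keep the same letters. Now $\eta\ge100\ell^2$, and gentle functions vary by at most $1$ over a distance $10\ell$.

Consider a path in $W$ during $[0,1]$, from position $x$ to position $y\in C_j$. Call it short if it stays at distance less than $\ell$ from $y$, and long otherwise. A short path has length at most $K_j$. Its length is at most $-\gamma$ if $j\in D$ and its duration is $1$. Follow a long path backward, and cut it each time it has moved a distance $\ell$. This gives $k\ge1$ pieces of length at most $\ell^2/10-\ell^2$ and a remainder of length at most $\ell^2/10$. Since $|x-y|\le2k\ell$, a long path has length at most $-\ell^2/2-|x-y|$.

We use \eqref{eq:markov} at $y\in C_j\cap W$. By its last visit to $\partial W$, a geodesic that does not stay in $W$ contributes at most $g(y)+\eta+\ell^2/10$. A long geodesic in $W$ contributes at most $\phi(y)-\ell^2/2$, and a short one at most $\phi(y)+1+\ell^2/10$. At time $1$, a short one contributes at most $\phi(y)+1-\gamma$ if $j\in D$, and at most $g(y)+1+\eta+\ell^2/10$ if $j\notin D$. This proves (a).

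Let $y\in C_j\cap I$. By \eqref{eq:R-}, $h(t,y)\ge h(0,y)-K_j$ for $t\le1$. If $j\in U$, then $h(1,y)\ge h(0,y)+\gamma$. Otherwise $h(0,x)\ge g(x)-\eta$ for some $x$ within $5\ell$ of $C_j$. Then \eqref{eq:R-} gives
\[
h(1,y)\ge g(y)-1-\eta-37\ell^2\ge g(y)-2\eta+\gamma/2 .
\]
This proves (b).

The first claim of (c) follows from the definitions of $U$ and $D$. Let $y\in C_j\cap W$ with $\dist(y,X)\ge3H$. Since $3H>22\ell$, we have $K_j=\ell^{1/4}$. For $y\in I$ this gives the lower bound. For the upper bound, short geodesics contribute at most $g(y)+1+e+\ell^{1/4}$. Long ones starting outside $X$ contribute at most $g(y)+e$. Long ones starting at $x\in X$ contribute at most $g(x)+H-|x-y|\le g(y)$. Those that do not stay in $W$ contribute at most $g(y)+\ell^2/10\le g(y)+e$.
\end{proof}

\begin{lem}\label{lem:steer}
Assume \eqref{eq:par}, and let $H\ge3$ and $\ell\ge\ell_0(H/\eta)^4$. Let $g:W\to[-1,1]$ be gentle, and let $X$ be a union of $k$ unit intervals. Suppose that $h(s,\cdot)\le g+H$ on $W$, that $h(s,\cdot)$ is within $\eta/2$ of $g$ outside $X$, and that $h\le-1$ on $\partial W$ from time $s$ on. Make $\lceil2H/(\rho\gamma)\rceil$ steps toward $g$. They take time at most $1$, and their total cost is at most
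\begin{equation}\label{eq:steercost}
CH\ell\rho^{-3}\big(k+|W|e^{-\ell^{1/3}}\big).
\end{equation}
At the end,
\[
h\le g+2\eta\ \text{ on }W,\qquad h\ge\min\{h(s,\cdot)+H,\,g-2\eta\}\ \text{ on }I .
\]
At all intermediate times,
\[
h\le\max\{\sup_Wh(s,\cdot),\,1+2\eta\}+\eta\ \text{ on }W,\qquad h\ge\min\{h(s,\cdot),\,-1-2\eta\}-\eta\ \text{ on }I .
\]
\end{lem}

\begin{proof}
The lower bounds follow by iterating Lemma \ref{lem:step}(b). For the upper bounds, let $M=\max\{\sup_Wh(s,\cdot),1+2\eta\}$ and apply Lemma \ref{lem:step}(a) successively to
\[
\phi_i=\min\big\{M,\ g+\max\{2\eta,\,H-i\rho\gamma/2\}\big\},\qquad i=0,1,\dots
\]

There are at most $3H/(\rho\gamma)$ steps, of total duration at most $3H\rho^2/\gamma\le1$. When Lemma \ref{lem:step}(c) is iterated, the error grows by at most $6H\ell^{-1/4}\le\eta/2$, and the exceptional set spreads by at most $9H^2/\gamma\le1/2$. Hence $|U|+|D|\le Ck/(\rho^2\ell)$ in every step, and Lemma \ref{lem:cost} gives \eqref{eq:steercost}.
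\end{proof}

To use these steps in Lemma \ref{lem:seq}, we select the sure event whenever $|U|+|D|$ exceeds the bound in this proof. The costs are then bounded deterministically, and nothing changes while the hypotheses hold.

\section{Proof of Proposition \ref{prop:key}}\label{sec:proof}

\subsection{Proof of Proposition \ref{prop:key}(a)}\label{sec:a}
Since $\cL^{(-d,d)}\uparrow\cL$ as $d\to\infty$, we can fix $d$ with $P(\cL^{(-d,d)}(0,0;0,1)>2)>0$. If $\|h\|_{T,J}\le1$, then \eqref{eq:markov} gives
\[
\cL^{(x-d,x+d)}(x,i-1;x,i)\le h(i,x)-h(i-1,x)\le2
\]
for all $x\in2d\Z\cap[0,J]$ and all integers $1\le i\le T$. By Lemma \ref{lem:local} these bounds on the landscape are independent events, and there are at least $cT(1+J)$ of them. This proves the upper bound.

For the lower bound take $I=[0,J]=[a+1,b-1]$, $\eta=1/4$, $\ell=\ell_0$ and $\rho=\eta/(100\ell^2)$. Make steps toward $g=0$ until time $T$ is reached. There are at most $CT$ steps, each of cost at most $C(1+J)$. By Lemmas \ref{lem:seq} and \ref{lem:bar}, their events and $B$ all occur with probability at least $e^{-CT(1+J)}$.

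On this event we may assume \eqref{eq:bdry}, by Remark \ref{rem:boot}. By \eqref{eq:hyp1}, the profile starts within $1/2$ of $0$. Parts (a) and (b) of Lemma \ref{lem:step}, with $\phi=1/2$, show that it is within $1/2$ of $0$ after each step and within $3/4$ in between. Thus $\|h\|_{T,J}\le1$. \qed

\medskip
Together with Section \ref{sec:det}, part (a) shows that $0<\lambda<\infty$.

\subsection{Proof of Proposition \ref{prop:key}(b)}\label{sec:b}
Fix $0<\zeta\le1/10$ with $1+4\zeta\le r$. Let $n=700$ and $\delta=8^{-n}\zeta$. For a large integer $N$ put
\[
S=\lfloor N^{1/200}\rfloor,\qquad w=S^3,\qquad\Lambda_i=S^{i/10},\qquad k_i=NS^{1/2}\Lambda_i^{-3}\quad(0\le i\le n).
\]
Note that $k_n<1$. Our blocks will have width $N$ and duration $S$.

We begin with the profiles from which a block may start. Let $\cG$ be the set of continuous $g:[0,N]\to[-1,1]$ with the following property. For each $1\le i\le n$ there is a $\Lambda_i$-Lipschitz function $g_i:[0,N]\to[-1,1]$ such that $|g-g_i|\le\delta$ outside a union $X_i$ of at most $k_i$ intervals $[j,j+1]$, $j\in\Z$. In particular $X_n$ is empty.

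Label each interval $[j,j+1]$ by the first $i$ for which it is not one of the intervals of $X_i$. There are at most $n^N$ labelings, and at most $k_{i-1}$ intervals have label $i$. The $\Lambda_i$-Lipschitz functions from a unit interval to $[-1,1]$ are covered by $e^{C\Lambda_i}$ uniform balls of radius $\delta$. Since $k_{i-1}\Lambda_i\le NS^{0.6}$, there is a $4\delta$-dense subset $\cG_0$ of $\cG$ with
\begin{equation}\label{eq:net}
\log|\cG_0|\le CNS^{0.6}.
\end{equation}

Next let $a,b$ be integers with $[a,a+4w]\subset[2,N/S]$ and $[b-4w,b]\subset[N-N/S,N-2]$. Let $V$ and $W$ be as in Section \ref{sec:pre}, and put
\[
I=[a+w,b-w],\qquad I_0=[a+3w,b-3w],\qquad V^*=(-2,N+2).
\]
For $g\in\cG_0$, let $E(a,b,g)$ be the event that, for all $0\le s<t\le S$,
\begin{align}
g(x)+\cL^{V^*}(x,0;y,t)\le1+4\delta,\quad\cL^{V^*}(x,s;y,t)&\le2&&(x,y\in W),\label{eq:E1}\\
\sup_{x\in I}\{g(x)+\cL^V(x,0;y,t)\}&\ge-1-4\delta&&(y\in I_0),\label{eq:E2}\\
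\cL^V(y,0;y,S)&\ge-S^5/2&&(y\in I\setminus I_0).\label{eq:E3}
\end{align}
This event is admissible for $(0,S]$. Let $q_N$ be the maximum of its probability over $a$, $b$ and $g$.

\begin{lem}\label{lem:block}
As $N\to\infty$, $q_N\ge\exp(-(\lambda+o(1))NS)$.
\end{lem}

\begin{proof}
Let $S'=S^{3/4}$ and $S''=S+S'+1$, and consider the tile $V^*\times(0,S'']$.

\emph{Step 1: good tiles.} Put $\theta=1/(4n)$ and $\tau_i=9/(\theta\Lambda_i^2)$. For each $1\le i\le n$, cover $(0,S']$ by consecutive time intervals $\Theta$ of length $\tau_i$, called $i$-slabs. An $i$-box is a box $(j-\frac32,j+\frac52)\times\Theta$ with $0\le j<N$. Call the tile \emph{good} if
\begin{enumerate}
\item[(G1)] for some $a,b$ as above, the boxes $(a,a+4w)\times[0,S'']$ and $(b-4w,b)\times[0,S'']$ are $\frac12S^5$-regular;
\item[(G2)] for each $i$, at most $m_i=\theta k_iS'/\tau_i$ of the $i$-boxes fail to be $\delta$-regular.
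\end{enumerate}
On each side there are at least $N/(5S^4)$ disjoint candidates for (G1). By Lemma \ref{lem:reg}, each fails with probability at most $e^{-S^6}$. So (G1) fails with probability at most $2e^{-NS^2/5}$.

There are at most $N^2$ $i$-boxes, and each fails with probability at most $C\exp(-c\Lambda_i/\log^3N)$. Boxes with the same value of $j$ modulo $4$ are independent. Since $m_i\Lambda_i=cNS^{5/4}$, condition (G2) fails at scale $i$ with probability at most
\[
4\big(CN^2e^{-c\Lambda_i/\log^3N}\big)^{m_i/4}\le e^{-NS^{1.2}} .
\]
Thus the tile is good outside an event of probability $e^{-NS^{1.1}}$.

In Steps 2 and 3, suppose that the tile is good and that $|h|\le1$ on its closure.

\emph{Step 2: a time at which the profile is in $\cG$.} For each $i$, remove from $(0,S']$ the $i$-slabs that contain more than $k_i$ irregular boxes. Also remove the initial part, of length $\theta\tau_i$, of every $i$-slab. By (G2), this removes measure at most $3\theta S'$ for each $i$. What remains has measure at least $S'/4>1$ and consists of at most $CS^{141}\le N$ intervals. So it contains a multiple $s$ of $1/N$.

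Fix $i$, let $s_0$ be the start of the $i$-slab containing $s$, and set
\[
g_i(y)=\max_{-2\le x\le N+2}\Big\{h(s_0,x)-\frac{(x-y)^2}{s-s_0}\Big\},\qquad y\in[0,N].
\]
This function takes values in $[-1,1]$, and maximizers satisfy $|x-y|\le\sqrt{2(s-s_0)}\le1/2$. Its Lipschitz constant is therefore at most $3(s-s_0)^{-1/2}\le\Lambda_i$.

Let $y\in[j,j+1]$, and suppose that the $j$th box of this slab is regular. Then \eqref{eq:R-} gives $h(s,y)\ge g_i(y)-\delta$. By \eqref{eq:R+}, a geodesic from time $s_0$ to $(y,s)$ that stays within $1/2$ of $y$ contributes at most $g_i(y)+\delta$. Any other geodesic has a last time at distance $1/2$ from $y$, and contributes at most $1+\delta-1/(4\tau_i)<-1$. So $|h(s,y)-g_i(y)|\le\delta$. It follows that $h(s,\cdot)\in\cG$. Choose $g\in\cG_0$ at distance at most $4\delta$ from it.

\emph{Step 3: the block event occurs.} Take $a,b$ from (G1). We check $E(a,b,g)$ for the landscape shifted in time by $s$. Condition \eqref{eq:E1} follows from \eqref{eq:markov} and $|h|\le1$. Condition \eqref{eq:E3} follows from \eqref{eq:R-} for the two boxes in (G1).

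For \eqref{eq:E2}, let $y\in I_0$. Take a geodesic from time $s$ to $(y,s+t)$ whose contribution is within $1$ of $h(s+t,y)$. The length of any piece of it is at least the increment of $h$ along the piece, minus $1$. So pieces in the tile have length at least $-3$. If the geodesic did not stay in $I$, one of its pieces would cross $[a+w,a+3w]$ or $[b-3w,b-w]$ while staying in that interval. By (G1), this piece would have length at most
\[
\tfrac12S^5-\frac{(2w)^2}{2S}<-3 .
\]
Hence all such geodesics stay in $I$, and \eqref{eq:E2} follows.

\emph{Step 4: tiling.} Let $A$ be the event that the tile is not good, or that some $E(a,b,g)$ occurs after a shift by some $s\in N^{-1}\Z\cap(0,S']$. This is a $V^*\times(0,S'']$-event, and it occurs whenever $|h|\le1$ on the closed tile. By Step 1 and \eqref{eq:net},
\[
P(A)\le e^{-NS^{1.1}}+e^{NS^{0.7}}q_N .
\]
The argument applies to every translate of the tile, and disjoint translates give independent events. So for both initial conditions
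\[
p_1(T,J)\le P(A)^{\lfloor T/S''\rfloor\lfloor J/(N+4)\rfloor}.
\]
By \eqref{eq:lambda}, $P(A)\ge\exp(-\lambda(N+4)S'')$. Since $\lambda<\infty$ and $S''/S\to1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}(b)]
Let $N$ be the least integer with $N-2N/S\ge J$, so that $N/J\to1$. Fix $a,b,g$ attaining $q_N$, and the functions $g_i$ and sets $X_i$ attached to $g$. Translate these objects so that $[0,J]\subset I_0$. In the Brownian case, condition on a profile that satisfies \eqref{eq:hyp1} for the interval $[a+1,b-1]$. By Section \ref{sec:det} this costs at most $C(N+T)$.

We work on the barrier event $B$ and assume \eqref{eq:bdry}, as Remark \ref{rem:boot} allows. First make the steps of Section \ref{sec:a}, for the interval $[a+1,b-1]$, until time $1$ is reached. They cost at most $CN$ and keep $h$ within $3/4$ of $0$. From then on $h\le-1$ on $\partial W$.

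We now describe a cycle that begins and ends with
\begin{equation}\label{eq:inv}
h\le1+3\zeta\ \text{ on }W,\qquad h\ge-1-3\zeta\ \text{ on }I_0,\qquad h\ge-2-S^5/2\ \text{ on }I .
\end{equation}
It starts with $n+1$ applications of Lemma \ref{lem:steer}, all for the interval $I=[a+w,b-w]$. Stage $i$ uses $\eta_i=8^i\delta$ and the following parameters.
\[
\begin{array}{c|c|c|c|c|c}
\text{stage}&\text{target}&H&X&\ell&\rho\\ \hline
0&g_1&3&W&\log^4N&(10\ell\Lambda_1)^{-1}\\
1&g_1&S^5&\overline{I\setminus I_0}&S^{21}&S^{-43}\\
2\le i\le n&g_i&3&X_{i-1}\cup X_i&\log^4N&(10\ell\Lambda_i)^{-1}
\end{array}
\]
For large $N$, each row satisfies \eqref{eq:par} and $\ell\ge\ell_0(H/\eta_i)^4$, and each target is gentle.

After stage $0$ we have $h\le g_1+2\delta$ on $W$ and $h\ge g_1-2\delta$ on $I_0$, and the last bound in \eqref{eq:inv} still holds. Since $2\delta\le\eta_1/2$, stage $1$ applies. It brings $h$ within $2\eta_1$ of $g_1$. For $i\ge2$, a profile within $2\eta_{i-1}$ of $g_{i-1}$ is within $2\eta_{i-1}+2\delta\le\eta_i/2$ of $g_i$ outside $X_{i-1}\cup X_i$. So stage $i$ applies, and it brings $h$ within $2\eta_i$ of $g_i$. Throughout these stages, $h\le1+4\zeta$ on $W$ and $h\ge-1-4\zeta$ on $I_0$. At their end $h$ is within $2\zeta+\delta$ of $g$, because $X_n$ is empty.

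By \eqref{eq:steercost}, stage $0$ costs at most $CNS^{0.3}\log^{16}N$, and stage $1$ costs at most $CS^{158}\le N$. Each later stage costs at most $CNS^{0.8}\log^{16}N$, since $k_{i-1}\Lambda_i^3=NS^{0.8}$. The total is at most $NS^{0.9}$.

To complete the cycle, require $E(a,b,g)$ during the next $S$ units of time. By \eqref{eq:E1}, geodesics that stay in $W$ contribute at most $1+5\delta+2\zeta\le1+3\zeta$. By their last visit to $\partial W$, the others contribute at most $-1+2$. By \eqref{eq:E2}, $h\ge-1-3\zeta$ on $I_0$ throughout. Together with \eqref{eq:E3}, this restores \eqref{eq:inv}.

At most $T/S+1$ cycles are needed to reach time $T$. If $B$ and all the selected events occur, then $\|h\|_{T,J}\le1+4\zeta\le r$. Lemmas \ref{lem:seq}, \ref{lem:bar} and \ref{lem:block} give, uniformly in $T\ge J$,
\[
-\log p_r(T,J)\le C(N+T)+\Big(\frac TS+1\Big)\big(NS^{0.9}-\log q_N\big)\le(\lambda+o(1))TJ .\qedhere
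\]
\end{proof}

\subsection{Proof of Theorems \ref{th:order} and \ref{th:const}}
Theorem \ref{th:order} follows from Proposition \ref{prop:key}(a) and the reductions in Section \ref{sec:det}. For Theorem \ref{th:const}, fix $T,J>0$ and $r>1$. By scaling,
\[
P(\|h\|_{T,J}\le\eps)=p_1(T\eps^{-3},J\eps^{-2})=p_r(r^3T\eps^{-3},r^2J\eps^{-2}).
\]
Apply \eqref{eq:lambda} to the middle expression and Proposition \ref{prop:key}(b) to the last one. All limit points of $-\eps^5\log P(\|h\|_{T,J}\le\eps)$ as $\eps\to0$ then lie in $[\lambda TJ,\,r^5\lambda TJ]$. Letting $r\downarrow1$ finishes the proof. \qed

\begin{thebibliography}{MQR21}

\bibitem[AJM21]{AJM} S. Athreya, M. Joseph and C. Mueller, \emph{Small ball probabilities and a support theorem for the stochastic heat equation}, Ann. Probab. \textbf{49} (2021), 2548--2572.

\bibitem[BB21]{BB} R. Basu and M. Bhatia, \emph{Small deviation estimates and small ball probabilities for geodesics in last passage percolation}, arXiv:2101.01717.

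\bibitem[BSS14]{BSS} R. Basu, V. Sidoravicius and A. Sly, \emph{Last passage percolation with a defect line and the solution of the slow bond problem}, arXiv:1408.3464.

\bibitem[Chu48]{Chu} K. L. Chung, \emph{On the maximum partial sums of sequences of independent random variables}, Trans. Amer. Math. Soc. \textbf{64} (1948), 205--233.

\bibitem[DDV24]{DDV} S. Das, D. Dauvergne and B. Vir\'ag, \emph{Upper tail large deviations of the directed landscape}, arXiv:2405.14924.

\bibitem[DGL22]{DGL} S. Das, P. Ghosal and Y. Lin, \emph{Long and short time laws of iterated logarithms for the KPZ fixed point}, arXiv:2207.04162.

\bibitem[Dau22]{Dau} D. Dauvergne, \emph{Non-uniqueness times for the maximizer of the KPZ fixed point}, arXiv:2202.01700.

\bibitem[DOV22]{DOV} D. Dauvergne, J. Ortmann and B. Vir\'ag, \emph{The directed landscape}, Acta Math. \textbf{229} (2022), 201--285.

\bibitem[DV21]{DV} D. Dauvergne and B. Vir\'ag, \emph{The scaling limit of the longest increasing subsequence}, arXiv:2104.08210.

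\bibitem[ES91]{ES} P. Erd\H{o}s and J. Spencer, \emph{Lopsided Lov\'asz local lemma and Latin transversals}, Discrete Appl. Math. \textbf{30} (1991), 151--154.

\bibitem[HP24]{HP} Z. Himwich and S. Parekh, \emph{The directed landscape is a black noise}, arXiv:2404.16801.

\bibitem[HL25]{HL} J. Hu and C. Y. Lee, \emph{On the spatio-temporal increments of nonlinear parabolic SPDEs and the open KPZ equation}, arXiv:2508.05032.

\bibitem[KKM24]{KKM} D. Khoshnevisan, K. Kim and C. Mueller, \emph{Small-ball constants, and exceptional flat points of SPDEs}, Electron. J. Probab. \textbf{29} (2024), Paper No. 180.

\bibitem[LL98]{LL} W. V. Li and W. Linde, \emph{Existence of small ball constants for fractional Brownian motions}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{326} (1998), 1329--1334.

\bibitem[LS01]{LS} W. V. Li and Q.-M. Shao, \emph{Gaussian processes: inequalities, small ball probabilities and applications}, Handbook of Statist., vol.~19, North-Holland, 2001, pp.~533--597.

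\bibitem[MQR21]{MQR} K. Matetski, J. Quastel and D. Remenik, \emph{The KPZ fixed point}, Acta Math. \textbf{227} (2021), 115--203.

\bibitem[NQR20]{NQR} M. Nica, J. Quastel and D. Remenik, \emph{One-sided reflected Brownian motions and the KPZ fixed point}, Forum Math. Sigma \textbf{8} (2020), e63.

\bibitem[SV21]{SV} S. Sarkar and B. Vir\'ag, \emph{Brownian absolute continuity of the KPZ fixed point with arbitrary initial condition}, Ann. Probab. \textbf{49} (2021), 1718--1737.

\bibitem[TS26]{TS} P. Tassopoulos and S. Sarkar, \emph{The KPZ fixed point and Brownian motion share the same null sets}, arXiv:2604.03358.

\end{thebibliography}
\end{document}
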